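\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,esint}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{thmA}{Theorem A}
\theoremstyle{definition}
\newtheorem{problem}{Problem}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\g}{\nabla}
\newcommand{\p}{\partial}
\newcommand{\Om}{\Omega}
\newcommand{\LL}{\mathsf L}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title{Subsonic-Sonic Flows in a Multi-Dimensional Nozzle}
\author{Claude}
\date{Autonomous unpublished manuscript}

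\begin{abstract}
We study steady irrotational flows with Mach number at most one in an
infinitely long nozzle in $\R^n$, $n\ge2$. Du, Xin and Yan constructed a
uniformly subsonic flow for each mass flux below a critical value. First, we
prove a H\"older estimate for the velocity, up to the wall, which holds for all
weak solutions and does not depend on the distance to the sonic state. Next, we
show that there is exactly one flow with the critical mass flux, and that it is
the uniform limit of the subsonic flows. It is smooth and subsonic inside the
nozzle unless it is sonic on an entire flat throat. Finally, for $n\le4$, we
prove that the potential of any weak subsonic-sonic flow is locally $C^{2,1}$,
which is optimal. The proofs use De Giorgi's iteration on ellipsoids adapted to
the sonic state, a barrier argument, and a Harnack inequality derived from the
conservation of momentum.
\end{abstract}

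\maketitle

\section{Introduction}

This paper concerns the regularity and the uniqueness of steady irrotational
gas flows in an infinitely long nozzle when the speed is allowed to reach the
speed of sound.

The density $\rho$, the velocity $\mathbf u$ and the pressure $P$ of a steady
isentropic flow satisfy
\begin{equation}\label{euler}
\dv(\rho\mathbf u)=0,\qquad \dv(\rho\mathbf u\otimes\mathbf u)+\g P=0 .
\end{equation}
We assume that $P=P(\rho)$ is smooth, with $P'>0$ and $P''>0$ for $\rho>0$. If
$\mathbf u=\g\vp$, Bernoulli's law determines the density as a function
$\rho(q^2)$ of the speed $q=|\g\vp|$, and \eqref{euler} becomes
\begin{equation}\label{pot}
\dv A(\g\vp)=0,\qquad A(p)=\rho(|p|^2)\,p .
\end{equation}
This equation is elliptic where $q$ is less than the sound speed
$c_s=\sqrt{P'(\rho)}$. It degenerates in the direction of the flow where
$q=c_s$.

The problem of subsonic flow through an infinite nozzle was posed by Bers
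\cite{Bers}. It was solved in the plane by Xie and Xin \cite{XX}, and in all
dimensions by Du, Xin and Yan \cite{DXY}, for mass fluxes below a critical value
$M_c$. External forces and obstacles were later included in \cite{GW,MX}. The
estimates of \cite{DXY} depend on the ellipticity constants, and give no
information as the flux tends to $M_c$. Sonic limits have instead been studied
by compensated compactness, first in the plane by Chen, Dafermos, Slemrod and
Wang \cite{CDSW} and in \cite{XX}. Huang, Wang and Wang \cite{HWW} proved in all
dimensions that a subsequence of the flows of \cite{DXY} converges almost
everywhere to a weak solution with flux $M_c$. Chen, Huang and Wang \cite{CHW}
extended this compactness to the full Euler system. These theorems produce a
velocity field which is bounded and measurable.

More is known for smooth flows and for plane flows. Gilbarg and Shiffman
\cite{GS} found that an interior sonic point of a smooth subsonic-sonic flow
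lies on a flat sonic surface; see also \cite{WX16,BB}. In finite symmetric plane
nozzles, Wang and Xin \cite{WX21} constructed a unique subsonic-sonic flow with
Lipschitz velocity, and showed that its sonic points lie on the wall or on the
throat. In the plane, the interior continuity of the gradient also falls under
the general theory of degenerate equations; see De Silva and Savin \cite{DS},
and \cite{LT} for recent progress. In higher dimensions, Mooney \cite{Mo} showed
that Lipschitz minimizers of strictly convex functionals need not be $C^1$. To
our knowledge, even the continuity of the velocity of the critical flow has been
open for $n\ge3$.

The purpose of this paper is to extend the theory of \cite{DXY} to the critical
flux, and to determine the regularity of weak subsonic-sonic flows. We first fix
the setting.

\medskip
\noindent{\bf Normalization.} The units are chosen so that the critical speed and
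the critical density equal $1$. Then $\rho$ is smooth and positive on $[0,1]$,
and
\begin{equation}\label{bern}
\frac{d\rho}{dq}=-\frac{\rho q}{c_s^2},\qquad
c_s\ge1\ \text{ for }q\le1,\qquad \rho=c_s=1\ \text{ for }q=1 .
\end{equation}
The function $g(q)=q\rho(q^2)$ increases from $0$ to $1$ on $[0,1]$, and
$g'=\rho(1-q^2/c_s^2)$ is comparable to $1-q$. A \emph{subsonic-sonic flow} in an
open set $D\subset\R^n$ is a locally Lipschitz distributional solution of
\eqref{pot} with $|\g\vp|\le1$ almost everywhere.

\medskip
\noindent{\bf Assumptions on the nozzle.} Write $x=(x',x_n)$, and let $B'_r$
denote the ball of radius $r$ in $\R^{n-1}$. As in \cite{DXY}, we assume that
there is a bi-Lipschitz diffeomorphism
\begin{equation}\label{H}
T:\overline\Om\to\overline{B'_1}\times\R,\qquad T_n(x)=x_n,\qquad
DT,\ DT^{-1}\ \text{ bounded in }C^{1,\alpha}.
\end{equation}
Set $S_t=\Om\cap\{x_n=t\}$ and $\Om_{s,t}=\Om\cap\{s<x_n<t\}$. For the behavior
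in the far fields only, we use the asymptotic assumption of \cite{DXY}: for some
simply connected $C^{2,\alpha}$ domains $S_\pm\subset\R^{n-1}$,
\begin{equation}\label{AA}
S_t\to S_\pm\qquad\text{as }t\to\pm\infty .
\end{equation}

\begin{problem}\label{P}
Given $m\ge0$, find a Lipschitz function $\vp$ with $|\g\vp|\le1$ a.e.\ in $\Om$
such that
\[
\int_\Om A(\g\vp)\cdot\g\psi\,dx=0\quad\text{for all }\psi\in C_c^\infty(\R^n),
\qquad \int_{S_t}A_n(\g\vp)\,dx'=m\quad\text{for a.e.\ }t .
\]
\end{problem}

The first identity contains the slip condition on $\p\Om$. Solutions which
differ by a constant are identified. We use the following part of
\cite[Theorem 1.1]{DXY}.

\begin{thmA}[Du, Xin and Yan]
Assume \eqref{H}. There is $M_c\in(0,\infty)$ such that, for $0\le m<M_c$,
Problem \ref{P} has a solution $\vp_m$ with $Q(m)=\sup_\Om|\g\vp_m|<1$, and
$Q(m)$ ranges over $[0,1)$. If \eqref{AA} holds, then
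\begin{equation}\label{far}
\g\vp_m\to(0,\dots,0,q_\pm)\quad\text{as }x_n\to\pm\infty,\qquad
g(q_\pm)=\frac m{|S_\pm|},\quad q_\pm\in[0,1].
\end{equation}
\end{thmA}

A \emph{flat throat} is a bounded component of the intersection of $\Om$ with a
hyperplane which meets $\p\Om$ orthogonally and separates the two ends of $\Om$.
Our main results are the next two theorems.

\begin{theorem}\label{main}
Let $n\ge2$ and assume \eqref{H}. There are $\beta,\beta'\in(0,1)$, depending
only on $n$ and $P$, and a constant $C$, depending only on $P$ and $\Om$, such
that the following statements hold.

{\rm(i)} Every solution of Problem \ref{P}, whatever its mass flux, belongs to
$C^1(\overline\Om)$ and satisfies
\begin{equation}\label{holder}
\|\g\vp\|_{C^{0,\beta}(\overline\Om)}\le C .
\end{equation}

{\rm(ii)} Any two solutions $\vp,\tilde\vp$ with mass fluxes $m,\tilde m$ satisfy
\begin{equation}\label{stab}
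\sup_\Om|\g\vp-\g\tilde\vp|\le C|m-\tilde m|^{\beta'} .
\end{equation}
In particular, Problem \ref{P} has at most one solution for each $m$.

{\rm(iii)} The solution $\vp_m$ exists for every $m$ in the closed interval
$[0,M_c]$. The function $Q$ is H\"older continuous on this interval, and
$Q(M_c)=1$. Under \eqref{AA}, the limit \eqref{far} also holds for $m=M_c$.

{\rm(iv)} A solution with mass flux $m$ either belongs to $C^\infty(\Om)$ and
satisfies $|\g\vp|<1$ in $\Om$, or is sonic on a flat throat $\Sigma$. In the
second case $m=|\Sigma|$, and Problem \ref{P} has no solution with a larger mass
flux.

{\rm(v)} If $n\le4$, every solution belongs to $C^{2,1}_{\rm loc}(\Om)$. In
particular, the critical flow is a classical solution of \eqref{euler}.
\end{theorem}

The interior statements are local, and do not require the flow to be a limit of
subsonic flows.

\begin{theorem}\label{local}
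Let $\vp$ be a subsonic-sonic flow in an open set $D\subset\R^n$, $n\ge2$.

{\rm(i)} One has $\vp\in C^{1,\beta}_{\rm loc}(D)$. If $x_0\in D$ and
$e=\g\vp(x_0)$ has length one, then $\g\vp\equiv e$ on the component of
$D\cap(x_0+e^\perp)$ which contains $x_0$.

{\rm(ii)} Let $n\le4$ and $B_{2R}(x_0)\subset D$. For all unit vectors $e$ and all
$x,z\in B_R(x_0)$,
\begin{equation}\label{harnack}
1-e\cdot\g\vp(x)\le C\Big(1-e\cdot\g\vp(z)+\frac{|e\cdot(x-z)|^2}{R^2}\Big).
\end{equation}

{\rm(iii)} Let $n\le4$. Then $\vp\in C^{2,1}_{\rm loc}(D)$, and almost everywhere
\begin{equation}\label{opt}
|D^2\vp(x)|\le\frac{C\sqrt{1-|\g\vp(x)|}}{\dist(x,\p D)},\qquad
|D^3\vp(x)|\le\frac C{\dist(x,\p D)^2}.
\end{equation}
In {\rm(ii)} and {\rm(iii)}, the constant $C$ depends only on $P$.
\end{theorem}

\begin{remark}
The class $C^{2,1}$ cannot be replaced by $C^3$; see Proposition \ref{example}.
The flatness in Theorem \ref{local}(i) is the property discovered in \cite{GS}
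for smooth flows. The new point is that it holds for weak solutions, and hence
for the limits constructed in \cite{HWW}.
\end{remark}

\begin{remark}
We do not determine the best exponent at the wall, where the Lipschitz bound of
\cite{WX21} is stronger than \eqref{holder} for the plane nozzles treated there.
We do not know whether \eqref{opt} holds for $n\ge5$. Solutions with $m>M_c$ are
excluded here only when the critical flow has an interior sonic point.
\end{remark}

The main difficulty is that the ellipticity is lost on the whole sphere $|p|=1$,
which bounds the range of the velocity. Thus the usual reduction of the
oscillation, which cuts the range of the gradient from outside, does not apply.
The key observation is that a sonic limit value $e$ of the velocity at a point
must also be a limit value along the hyperplane through this point normal to $e$.
Two different sonic limit values would therefore produce a set of
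discontinuities of positive $(n-2)$-dimensional measure, and an $H^1$ estimate
excludes this.

Several tools come from earlier work. The treatment of subsonic limit values is
the classical De Giorgi argument, as used for degenerate functionals in
\cite{CF,Mo}. Intrinsic scaling, expansion of positivity and the scheme of the
proof of \eqref{harnack} come from the theory of singular parabolic equations
\cite{DGV}; see \cite{LSV} for their use in anisotropic elliptic equations. Lemma
\ref{HP} is an analogue of an estimate of Herrero and Pierre \cite{HP} for fast
diffusion. Section 4 adapts the energy argument of \cite{DXY}.

The paper is arranged as follows. Section 2 contains the preliminaries. In
Section 3 we prove the H\"older estimate, first for approximate solutions, then
for weak solutions, and finally up to the wall. Uniqueness is proved in Section
4, and the critical flow is constructed in Section 5. In the last section we
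locate the sonic points and prove the optimal interior regularity.

Positive constants $c,C$ depend on $n$, $P$ and the fixed data of each statement,
such as $\Lambda$ or $\Om$. They never depend on the mass flux or on the
parameters $\delta,\eps,\kappa,\mu$ below. We write $f\sim h$ if
$ch\le f\le Ch$.

\section{Preliminaries}

\subsection{Some classical results}
For uniformly elliptic equations in divergence form with bounded measurable
coefficients, we use the local boundedness of subsolutions, the weak Harnack
inequality $\fint_{B_{2s}}w\le C\inf_{B_s}w$ for nonnegative supersolutions in
$B_{4s}$, and the De Giorgi--Nash estimate
\cite[Theorems 8.17, 8.18, 8.22]{GT}. We also use the fact
\cite[Section 2.4.3]{EG} that, for $f\in L^1_{\rm loc}$,
\begin{equation}\label{density}
\lim_{s\to0}s^{2-n}\int_{B_s(y)}|f|=0\qquad
\text{for }\mathcal H^{n-2}\text{-almost every }y .
\end{equation}
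For $n=2$ this holds at every point.

\subsection{A truncation across the sonic state}
Fix a smooth function $\chi:\R\to[0,1]$ with $\chi=0$ on $(-\infty,\frac12]$ and
$\chi=1$ on $[1,\infty)$. For $0<\delta\le\frac12$, define $g_\delta$ on
$[0,\infty)$ by $g_\delta(0)=0$ and
\[
g_\delta'(q)=\chi\Big(\frac{1-q}\delta\Big)g'(q)
+\Big(1-\chi\Big(\frac{1-q}\delta\Big)\Big)\tanh\sqrt{(1-q)^2+\delta^2}.
\]
Then $g_\delta$ is smooth, $g_\delta=g$ on $[0,1-\delta]$, and
\[
g_\delta'(q)\sim\min\{|1-q|+\delta,1\},\qquad |g_\delta''|\le C,\qquad
|g_\delta-g|\le C\delta^2\ \text{ on }[0,1].
\]
Set $\rho_\delta(q^2)=g_\delta(q)/q$, $F_\delta(p)=\int_0^{|p|}g_\delta$ and
$A_\delta(p)=\g F_\delta(p)=\rho_\delta(|p|^2)p$. The functions $\rho_\delta$ are
uniformly Lipschitz, $\rho_\delta\sim1$, and $F_\delta(p)\sim|p|^2$. With
$\nu=p/|p|$,
\[
a(p):=DA_\delta(p)=\rho_\delta\,(I-\nu\otimes\nu)+g_\delta'\,\nu\otimes\nu .
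\]
It follows that
\begin{equation}\label{a}
|a|+|Da|\le C,\qquad a\ge c\min\{|1-|p|^2|,1\}\,I,\qquad
a_{nn}\le C\big(|p'|^2+|1-|p|^2|+\delta\big).
\end{equation}
The quadratic polynomial $t\mapsto1-|\bar p+t(p-\bar p)|^2$ has modulus at least
$|p-\bar p|^2/64$ on a subset of $[0,1]$ of measure $\frac12$. Hence
\begin{equation}\label{mono}
(A_\delta(p)-A_\delta(\bar p))\cdot(p-\bar p)\ge
c\min\{|p-\bar p|^4,|p-\bar p|^2\}.
\end{equation}
Letting $\delta\to0$, we get the same inequality for $A$ on the closed unit ball.
For fixed $\delta$, the equation
\begin{equation}\label{reg}
\dv A_\delta(\g u)=0
\end{equation}
is uniformly elliptic. Its $H^1$ solutions are therefore smooth, and
$\dv(a(\g u)\g\p_ku)=0$ for every $k$.

\subsection{Intrinsic coordinates}
Let $e$ be a unit vector and let $0<\eps\le1$. Denote by $\LL$ the linear map
which is the identity on $e^\perp$ and sends $e$ to $\sqrt\eps\,e$. Set
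\[
E_r^{\eps}(x_0)=E_r^{e,\eps}(x_0)=x_0+r\LL B_1 .
\]
This ellipsoid increases with $r$ and $\eps$, and lies between
$B_{r\sqrt\eps}(x_0)$ and $B_r(x_0)$. Since
$|\LL^{-1}x|\le|x|+\eps^{-1/2}|e\cdot x|$, we have
\begin{equation}\label{tilt}
E_r^{\bar e,\eps}(x_0)\subset E_{(2+K)r}^{e,\eps}(x_0)\qquad
\text{if }|e-\bar e|\le K\sqrt\eps .
\end{equation}
In all local arguments we rotate the axes so that $e=e_n$. Define
\[
\xi=\Big(\frac{p'}{\sqrt\eps},\frac{1-p_n}\eps\Big),\qquad
W=\frac{1-|p|^2}\eps=2\xi_n-|\xi'|^2-\eps\xi_n^2,\qquad
b=\LL^{-1}a(p)\LL^{-1}.
\]
Note that $|p-e|\le\sqrt\eps\,|\xi|$. If $u$ solves \eqref{reg} in
$E^\eps_r(x_0)$, we put $p=\g u(x_0+r\LL y)$ and regard $\xi,W,b$ as functions of
$y\in B_1$. Then
\begin{equation}\label{xi}
\dv_y(b\g_y\xi_k)=0\quad\text{in }B_1,\qquad k=1,\dots,n .
\end{equation}
We write $\mathcal E=\sum_kb\g_y\xi_k\cdot\g_y\xi_k$.

\begin{lemma}\label{alg}
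Let $\delta\le\eps$ and $\Lambda\ge1$. On the set $\{|\xi|\le\Lambda\}$,
\begin{equation}\label{b}
c|W|\,I\le b\le CI,
\end{equation}
and there is a $C^1$ map $\Theta=\Theta(\xi)$ with values in $\R^{n+1}$ such that
\begin{equation}\label{Theta}
|\Theta|\le C,\qquad|\xi-\bar\xi|^2\le C|\Theta(\xi)-\Theta(\bar\xi)| .
\end{equation}
For every solution of \eqref{reg} with $|\xi|\le\Lambda$, one has
$|\g_y\Theta|^2\le C\mathcal E$.
\end{lemma}

\begin{proof}
By \eqref{a}, $a_{nn}\le C\eps$. So the positive matrix $b$ has bounded trace.
Since $\det b=\rho_\delta^{n-1}g_\delta'/\eps\ge c|W|$, we obtain \eqref{b}. Set
\[
\Theta=(J,\,W|W|),\qquad
J=\eps^{-1/2}\LL^{-1}(A_\delta(p)-e)
=\Big(\frac{\rho_\delta p'}{\sqrt\eps},\frac{\rho_\delta p_n-1}\eps\Big).
\]
This map is bounded because $|\rho_\delta-1|\le C\eps$. From
$p=A_\delta(p)/\rho_\delta(1-\eps W)$ we get
$|\xi-\bar\xi|\le C(|J-\bar J|+|W-\bar W|)$. Together with
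$|W-\bar W|^2\le2\big|W|W|-\bar W|\bar W|\big|$, this gives \eqref{Theta}.
Finally, the identity $\p_kA_\delta(\g u)=a\g\p_ku$ reads
\[
\p_{y_k}J=b\g_y\xi_k\quad(k<n),\qquad\p_{y_n}J=-\eps\,b\g_y\xi_n .
\]
Thus $|\g_yJ|^2\le C\mathcal E$. By \eqref{b}, also
$|\g_y(W|W|)|^2\le CW^2|\g_y\xi|^2\le C\mathcal E$.
\end{proof}

\section{The H\"older estimate of the velocity}

\subsection{A local maximum estimate}

\begin{lemma}\label{DG}
Let $u$ solve \eqref{reg} in $E_r^\eps(x_0)$, with $\delta\le\eps$ and
$|\xi|\le\Lambda$. Let $|\xi_0|\le\Lambda$, $t\ge0$ and $f=|\xi-\xi_0|^2$. Then,
with $\gamma=2/(5n+2)$,
\[
\int_{B_{3/4}}|\g\Theta|^2\,dy\le C,\qquad
\sup_{B_{1/2}}f\le t+C\Big(\int_{B_1}(f-t)_+\,dy\Big)^\gamma .
\]
\end{lemma}

\begin{proof}
By \eqref{xi}, $\dv(b\g f)=2\mathcal E$. We test this equation with
$\eta^2(f-k)_+$, where $\eta\in C_c^\infty(B_1)$ and $k\ge-1$, and obtain
\begin{equation}\label{cacc}
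2\int\eta^2(f-k)_+\,\mathcal E\le\int(f-k)_+^2\,b\g\eta\cdot\g\eta
\le C\int_{\{f>k\}}|\g\eta|^2 .
\end{equation}
The choice $k=-1$ gives the first estimate.

Let $k\ge0$ and $0<h\le1$. By \eqref{Theta}, the images under $\Theta$ of the
subsets $\{f\le k+h/2\}$ and $\{f\ge k+h\}$ of the ball $\{|\xi|\le\Lambda\}$ are
at distance at least $c_1h^2$. Denote the first image by $\mathcal K$, and set
\[
\omega(y)=\min\Big\{1,\frac{\dist(\Theta(\xi(y)),\mathcal K)}{c_1h^2}\Big\}.
\]
Then $\omega=0$ where $f\le k+h/2$, $\omega=1$ where $f\ge k+h$, and
$|\g\omega|^2\le Ch^{-5}(f-k)_+\,\mathcal E$ almost everywhere. By \eqref{cacc},
\[
\int|\g(\eta\omega)|^2\le Ch^{-5}\int_{\{f>k\}}|\g\eta|^2 .
\]
Put $V(k,s)=|\{f>k\}\cap B_s|$. The Sobolev inequality in $W^{1,1}$ and the
Cauchy--Schwarz inequality give
\[
V(k+h,s)^{\frac{n-1}n}\le Ch^{-5/2}(s'-s)^{-1}V(k,s'),\qquad s<s'\le1 .
\]
For $0<H\le1$, the numbers $V_i=V\big(t+(2-2^{-i})H,\frac12+2^{-i-1}\big)$
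therefore satisfy $V_{i+1}\le(CH^{-5/2}16^iV_i)^{n/(n-1)}$. Hence $V_i\to0$ if
$V_0\le cH^{5n/2}$, and then $f\le t+2H$ in $B_{1/2}$. Since
$V_0\le H^{-1}\int(f-t)_+$, we may take $H=C(\int(f-t)_+)^\gamma$. If this number
is zero or exceeds $1$, the conclusion is immediate, because $f$ is continuous
and bounded.
\end{proof}

\subsection{Approximate solutions}

\begin{definition}
Let $0<\kappa\le\frac12$. A \emph{$\kappa$-flow} is a smooth solution $u$ of
\eqref{reg}, for some $\delta\le\kappa$, such that $|\g u|^2\le1+\kappa$.
\end{definition}

\begin{lemma}\label{approx}
Let $D'\Subset D$ be bounded open sets, and let $\vp\in H^1(D)$ satisfy
\[
|\g\vp|\le1+C_0\delta,\qquad\dv(A_\delta(\g\vp)+G)=0,\qquad|G|\le C_0\delta
\qquad\text{in }D .
\]
If $\delta\le c$, there is a $\kappa$-flow $u$ in $D'$ with
$\kappa=C\delta^{\gamma/4}$ and $\int_{D'}|\g u-\g\vp|\le C\delta^{1/4}$.
\end{lemma}

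\begin{proof}
Let $u$ minimize $\int_DF_\delta(\g u)$ in $\vp+H^1_0(D)$. Then $u$ solves
\eqref{reg}, and $\|\g u\|_{L^2(D)}\le C$. Testing both equations with $u-\vp$
and using \eqref{mono}, we get
\[
\int_D\min\{|\g u-\g\vp|^4,|\g u-\g\vp|^2\}\le C\delta .
\]
Thus $\int_D|\g u-\g\vp|\le C\delta^{1/4}$. The functions $(\pm\p_ku-2)_+$ are
subsolutions for the coefficient matrix which equals $a(\g u)$ where $|\g u|>2$
and $I$ elsewhere. This matrix is elliptic uniformly in $\delta$, so $|\g u|\le C$
in a fixed neighborhood of $\overline{D'}$. We now apply Lemma \ref{DG} on balls
of a fixed radius, with $\eps=1$, $\xi_0=e_n$ and $t=1$. Here $f=|\g u|^2$ and
$(f-1)_+\le C(|\g u-\g\vp|+\delta)$. Hence $|\g u|^2\le1+C\delta^{\gamma/4}$ in
$D'$.
\end{proof}

\subsection{Expansion of positivity}
For a unit vector $e$, set
\[
\ell_e(p)=2-\tfrac12|p+e|^2=\tfrac12|p-e|^2+1-|p|^2 .
\]

\begin{lemma}\label{expand}
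There is $\sigma\in(0,\frac1{36}]$ with the following property. Let $0<\mu\le1$,
let $N\ge1$ be an integer, and let $u$ be a $\kappa$-flow in
$E^{e,\mu}_{2^{N+1}r}(x_0)$ with $\kappa\le\sigma^N\mu$. If $\ell_e(\g u)\ge\mu$ in
$E_r^{e,\mu}(x_0)$, then
\[
\ell_e(\g u)\ge\sigma^N\mu\qquad\text{in }E_{2^Nr}^{e,\sigma^N\mu}(x_0).
\]
\end{lemma}

\begin{proof}
By iteration and scaling, it suffices to treat $N=1$, $r=1$ and $x_0=0$. Write
$p=\g u$ and $\ell=\ell_e(\g u)$.

{\bf Step 1. A differential inequality.} We claim that
\begin{equation}\label{ineq}
a_{ij}\p_{ij}\ell\le C|\g\ell|^2\qquad\text{where }|p-e|\le\tfrac12 .
\end{equation}
Indeed, $\dv(a\g\ell)=-\mathcal G$, where
$\mathcal G=\sum_ka\g\p_ku\cdot\g\p_ku$. By \eqref{a},
\[
a_{ij}\p_{ij}\ell\le-\mathcal G+C|D^2u||\g\ell| .
\]
In an orthonormal basis containing $\nu$, every entry of $D^2u$ except
$u_{\nu\nu}$ is bounded by $C\sqrt{\mathcal G}$. Moreover,
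$\p_\nu\ell=-(p+e)\cdot D^2u\,\nu$ and $(p+e)\cdot\nu\ge1$. Therefore
$|D^2u|\le C(\sqrt{\mathcal G}+|\g\ell|)$, and \eqref{ineq} follows from Young's
inequality.

{\bf Step 2. A barrier.} We use the coordinates $y$ with $\eps=\mu$. Set
\[
\Phi=|y'|^2+36y_n^2,\qquad\psi=\exp(-n\Phi)-\exp(-9n).
\]
If $\Phi\le9$ and $|y|\ge1$, then $|y'|^2\ge\frac34$, and so
\[
\Delta_{y'}\psi=\big(4n^2|y'|^2-2n(n-1)\big)\exp(-n\Phi)\ge c .
\]
We claim that $\ell+\kappa\ge\tau\mu\psi$ in $\{\Phi\le9\}$, provided that $\tau$
is a small constant and $\kappa\le\tau\mu$. This is true where $\Phi=9$ or
$|y|\le1$. If the claim fails, $\ell+\kappa-\tau\mu\psi$ has a negative minimum at
a point with $\Phi<9$ and $|y|>1$. At this point,
\[
\tfrac12|p-e|^2+|1-|p|^2|\le\ell+2\kappa\le2\tau\mu .
\]
Thus $b_{nn}\le C\tau$ by \eqref{a}. For $i,j<n$ we have $|b_{in}|\le C\sqrt\tau$,
since $b$ is positive, and $b_{ij}=\delta_{ij}+O(\tau)$. The first and second
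order conditions at the minimum, together with \eqref{ineq}, yield
\[
\tau\mu(c-C\sqrt\tau)\le\tau\mu\,b_{ij}\p_{y_iy_j}\psi
\le a_{ij}\p_{x_ix_j}\ell\le C|\g_x\ell|^2\le C\tau^2\mu .
\]
This is impossible for small $\tau$, which proves the claim.

Hence $\ell\ge c\tau\mu-\kappa$ in $\{\Phi<4\}$. This set contains
$E_2^{\sigma\mu}(0)$ when $\sigma\le\frac1{36}$. It remains to take
$\sigma=\min\{\frac1{36},\tau,c\tau/2\}$.
\end{proof}

\subsection{The oscillation estimate}
The next proposition is the main step of the paper. It is essential that $r_0$
does not depend on $\eps$.

\begin{proposition}\label{osc}
For $\Lambda\ge1$ and $\theta>0$, there is
$r_0=r_0(\Lambda,\theta)\in(0,\frac12]$ with the following property. If $u$ is a
$\kappa$-flow in $E_r^\eps(x_0)$ with $\kappa\le r_0\eps$ and $|\xi|\le\Lambda$,
then $|\xi(y)-\xi(0)|\le\theta$ for $|y|\le r_0$.
\end{proposition}

\begin{proof}
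Suppose that this is false. After a rigid motion and a dilation, there are
$\kappa_k$-flows $u^k$ in $E_1^{e_n,\eps_k}(0)$ with $\kappa_k/\eps_k\to0$ and
$|\xi^k|\le\Lambda$, and points $y_k\to0$ with $|\xi^k(y_k)-\xi^k(0)|>\theta$. By
Lemmas \ref{alg} and \ref{DG}, we may assume that $\Theta^k\to\Theta^\infty$ in
$L^2(B_{3/4})$, where $\Theta^\infty\in H^1(B_{3/4})$. We may also assume that
$\eps_k\to\eps_\infty\in[0,1]$, and that the graphs of $\xi^k$ over
$\overline B_{3/4}$ converge in the Hausdorff distance to a compact set $\Gamma$.

Let $\Gamma(y)=\{\xi:(y,\xi)\in\Gamma\}$. Each element of $\Gamma(y)$ is the limit
of $\xi^k(z_k)$ for some $z_k\to y$. Conversely, any neighborhood of $\Gamma(y)$
contains $\xi^k(B_s(y))$ if $s$ is small and $k$ is large. Moreover,
\[
\diam\Gamma(0)\ge\theta,\qquad
W_\infty(\xi):=2\xi_n-|\xi'|^2-\eps_\infty\xi_n^2\ge0\quad
\text{on every }\Gamma(y).
\]

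{\bf Step 1.} \emph{The set $\Gamma(y)$ is a single point for
$\mathcal H^{n-2}$-almost every $y\in B_{1/2}$.}

We apply Lemma \ref{DG} in $B_s(y)$, $s<\frac14$, with $t=0$ and with $\xi_0$ equal
to the mean of $\xi^k$. By \eqref{Theta},
\[
\operatorname*{osc}_{B_{s/2}(y)}\xi^k\le
C\Big(\fint_{B_s(y)}\fint_{B_s(y)}|\Theta^k(z)-\Theta^k(\bar z)|\,dz\,d\bar z
\Big)^{\gamma/2}.
\]
Letting $k\to\infty$ and using the Poincar\'e inequality, we find
\[
\diam\Gamma(y)\le C\Big(s^{2-n}\int_{B_s(y)}|\g\Theta^\infty|^2\Big)^{\gamma/4}.
\]
The assertion follows from \eqref{density}.

{\bf Step 2.} \emph{Let $c_0=1/(4\Lambda+12)$. If $\xi^*\in\Gamma(0)$ and
$W_\infty(\xi^*)=0$, there is a hyperplane $H$ through $0$ such that
$\xi^*\in\Gamma(y)$ for all $y\in H\cap B_{c_0}$.}

Choose $z_k\to0$ with $\xi^k(z_k)\to\xi^*$. Set $x_k=\LL_kz_k$, $p_k=\g u^k(x_k)$
and $\nu_k=p_k/|p_k|$. Since $1-|p_k|^2=o(\eps_k)$, we have
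$|\nu_k-p_k|=o(\eps_k)$. Hence the $\xi$-coordinates of $\nu_k$ tend to $\xi^*$,
and for large $k$,
\begin{equation}\label{small}
|\nu_k-e_n|\le(\Lambda+1)\sqrt{\eps_k},\qquad\ell_{\nu_k}(p_k)=o(\eps_k).
\end{equation}
As functions of $\xi$, the quotients $\ell_{\nu_k}/\eps_k$ converge uniformly on
$\{|\xi|\le\Lambda\}$ to
\[
\ell_\infty(\xi)=W_\infty(\xi)+\tfrac12|(\xi-\xi^*)'|^2
+\tfrac12\eps_\infty(\xi_n-\xi_n^*)^2 .
\]
On $\{W_\infty\ge0\}$ this function is positive except at $\xi^*$. This is so even
if $\eps_\infty=0$, since the equation $W_\infty=0$ then determines $\xi_n$ from
$\xi'$.

The hyperplanes $H_k=\LL_k^{-1}(x_k+\nu_k^\perp)$ contain $z_k$. Along a
subsequence, they converge to a hyperplane $H$ through $0$. Suppose that
$\bar y\in H\cap B_{c_0}$ and $\xi^*\notin\Gamma(\bar y)$. Then there is
$\lambda\in(0,1)$ such that $\ell_{\nu_k}(\g u^k)\ge\lambda\eps_k$ for all large
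$k$ and all $y$ in a fixed neighborhood of $\bar y$. Choose $\bar y_k\in H_k$ with
$\bar y_k\to\bar y$, and set $\bar x_k=\LL_k\bar y_k$. By \eqref{tilt} and
\eqref{small}, there is $N$, independent of $k$, such that for large $k$,
\[
\ell_{\nu_k}(\g u^k)\ge\lambda\eps_k\ \text{ in }
E^{\nu_k,\lambda\eps_k}_{2^{-N}c_0}(\bar x_k),\qquad
E^{\nu_k,\lambda\eps_k}_{2c_0}(\bar x_k)\subset E_1^{e_n,\eps_k}(0).
\]
The vector $x_k-\bar x_k$ is orthogonal to $\nu_k$ and has length less than $c_0$.
Since $\kappa_k=o(\eps_k)$, Lemma \ref{expand} applies and gives
$\ell_{\nu_k}(p_k)\ge\sigma^N\lambda\eps_k$. This contradicts \eqref{small}.

{\bf Step 3.} \emph{If $\xi^+,\xi^-\in\Gamma(0)$ and
$|\xi^+-\xi^-|=\diam\Gamma(0)$, then $W_\infty(\xi^\pm)=0$.}

Suppose, for instance, that $W_\infty(\xi^+)>0$. By \eqref{b}, there is
$\lambda>0$ such that the matrices $b^k$ are elliptic, uniformly for large $k$,
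where $\frac12|\xi^k-\xi^+|^2\le\lambda$. For $\xi\in\Gamma(0)$, the inequality
$|\xi-\xi^-|\le|\xi^+-\xi^-|$ reads
\[
l(\xi):=(\xi^+-\xi)\cdot(\xi^+-\xi^-)\ge\tfrac12|\xi-\xi^+|^2 .
\]
Given $\tau>0$, we can therefore choose $s>0$ so that
$l(\xi^k)+\tau\ge\frac12|\xi^k-\xi^+|^2$ in $B_{4s}$ for large $k$. The function
$w_k=\min\{l(\xi^k)+\tau,\lambda\}$ is a nonnegative supersolution of \eqref{xi}
in $B_{4s}$. It remains one if we replace $b^k$ by $I$ on $\{w_k=\lambda\}$, and
the new equation is uniformly elliptic. Since $\inf_{B_s}w_k\le2\tau$ for large
$k$, the weak Harnack inequality gives
\[
\fint_{B_{2s}}|\xi^k-\xi^+|^2\le C\fint_{B_{2s}}w_k\le C\tau ,
\]
with $C$ independent of $\tau$, $s$ and $k$. By Lemma \ref{DG},
$|\xi^k-\xi^+|^2\le C\tau^\gamma$ in $B_s$. Hence $\theta^2\le C\tau^\gamma$, which
is false for small $\tau$.

{\bf Step 4.} By Steps 2 and 3, there are hyperplanes $H^\pm$ through $0$ such
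that $\Gamma(y)$ contains both $\xi^+$ and $\xi^-$ for all
$y\in H^+\cap H^-\cap B_{c_0}$. This set has positive $\mathcal H^{n-2}$ measure,
which contradicts Step 1.
\end{proof}

\subsection{Interior $C^{1,\beta}$ regularity}

\begin{lemma}\label{hold}
There is $\beta_0\in(0,1)$ such that every $\kappa$-flow in $B_1$ satisfies
\[
|\g u(x)-\g u(0)|\le C\big(|x|^{\beta_0}+\sqrt\kappa\big),\qquad x\in B_1 .
\]
\end{lemma}

\begin{proof}
Write $\g u(0)=qe$ with $q\ge0$ and $|e|=1$. Set $r_0=r_0(3,\frac1{32})$,
$d=r_0/2$, $\eps_i=4^{-i}$ and $U_i=E^{e,\eps_i}_{r_0^i}(0)$. Then
$B_{d^i}\subset U_i$. Let $\xi^{(i)}$ be the variable $\xi$ associated with
$\eps_i$, and let $j\ge0$ be the first index for which
\[
\kappa>r_0\eps_j\qquad\text{or}\qquad|1-q|>\eps_j/2 .
\]
We claim that $|\xi^{(i)}|\le3$ in $U_i$ for $i\le j$. This is clear for $i=0$. If
it holds for some $i<j$, Proposition \ref{osc} gives
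$|\xi^{(i)}|\le\frac12+\frac1{32}$ in $U_{i+1}$. Thus
$|\xi^{(i+1)}|\le4|\xi^{(i)}|\le3$ there, and the claim follows. Consequently,
\begin{equation}\label{decay}
|\g u-\g u(0)|\le6\cdot2^{-i}\quad\text{in }B_{d^i},\qquad0\le i\le j .
\end{equation}

If $\kappa>r_0\eps_j$, then $2^{-j}\le C\sqrt\kappa$, and \eqref{decay} proves the
lemma for any $\beta_0$ with $d^{\beta_0}\ge\frac12$. Otherwise
$q-1\le\kappa/2<\eps_j/2$, and so $1-q>\eps_j/2$. In the coordinates $y$ of $U_j$
we then have $W(0)\ge\frac12$. Since $|\g_\xi W|\le8$ for $|\xi|\le3$, Proposition
\ref{osc} shows that $W\ge\frac14$ in $B_{r_0}$. By \eqref{b}, the equations
\eqref{xi} are uniformly elliptic in this ball. The De Giorgi--Nash estimate
gives $\alpha_0\in(0,1)$ such that
\[
|\g u(x)-\g u(0)|\le C2^{-j}(|x|/d^j)^{\alpha_0}\qquad\text{in }B_{d^j}.
\]
Together with \eqref{decay}, this proves the lemma if also $\beta_0\le\alpha_0$.
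\end{proof}

For a subsonic-sonic flow $\vp$ and a unit vector $e$, we write
$v=1-e\cdot\g\vp$. From $v=\frac12|\g\vp-e|^2+\frac12(1-|\g\vp|^2)$ we obtain
\begin{equation}\label{v}
0\le1-|\g\vp|\le v\le2,\qquad|\g\vp-e|^2\le2v,\qquad v\le\ell_e(\g\vp)\le2v .
\end{equation}

\begin{corollary}\label{exact}
Let $\vp$ be a subsonic-sonic flow in $D$. Then
$\vp\in C^{1,\beta_0}_{\rm loc}(D)$, and $\vp$ is smooth where $|\g\vp|<1$. On
each $D'\Subset D$, the field $\g\vp$ is a uniform limit of gradients of
$\kappa$-flows with $\kappa\to0$. Moreover, the following hold for $0<\eps\le1$.

{\rm(a)} If $E_r^\eps(x_0)\Subset D$ and $v\le\Lambda\eps$ in $E_r^\eps(x_0)$, then
$|\xi|\le C$ in this set. For each $\theta>0$, there is
$r_1=r_1(\Lambda,\theta)\in(0,\frac12]$ such that $|\xi(y)-\xi(0)|\le\theta$ for
$|y|\le r_1$. In particular, $|v-v(x_0)|\le\theta\eps$ in $E^\eps_{r_1r}(x_0)$.

{\rm(b)} If $B_{2^{N+1}r}(x_0)\Subset D$ and $v\ge2\eps$ in $E_r^\eps(x_0)$, then
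$v\ge\sigma^N\eps/2$ on $B_{2^Nr}(x_0)\cap(x_0+e^\perp)$.
\end{corollary}

\begin{proof}
Apply Lemma \ref{approx} on relatively compact subsets of $D$, with
$G=A(\g\vp)-A_\delta(\g\vp)$, and let $\delta\to0$. The gradients of the resulting
$\kappa$-flows converge to $\g\vp$ in $L^1$. By Lemma \ref{hold}, the convergence
is locally uniform and the limit is locally $C^{0,\beta_0}$. On the open set where
$|\g\vp|<1$, equation \eqref{pot} is locally uniformly elliptic, so $\vp$ is
smooth there. In view of \eqref{v}, statements (a) and (b) follow by passing to
the limit in Proposition \ref{osc} and Lemma \ref{expand}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{local}(i)]
The regularity has just been proved, for any $\beta\le\beta_0$. Let
$e=\g\vp(x_0)$ be a unit vector. By \eqref{v}, it suffices to show that $\{v=0\}$
is relatively open in $D\cap(x_0+e^\perp)$. Suppose that $x$ and $z$ lie in this
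hyperplane, $v(x)=0$, $v(z)>0$ and $B_{5|x-z|}(x)\Subset D$. We apply Corollary
\ref{exact}(b) at $z$, with $\eps=v(z)/3$, $r=2^{1-N}|x-z|$ and $N$ large. It
gives $v(x)>0$, a contradiction.
\end{proof}

\subsection{Proof of the estimate up to the wall}

\begin{proof}[Proof of Theorem \ref{main}(i)]
Let $x_0\in\Om$, and let $R$ be small, depending only on $\Om$ and $P$. If
$B_{2R}(x_0)\subset\Om$, set $\hat\vp=\vp$ and $X=A(\g\vp)$. Otherwise, choose
Cartesian coordinates centered at a nearest point of $\p\Om$ in which, by
\eqref{H}, the nozzle is locally $\{x_n>h(x')\}$, with $h(0)=0$, $\g h(0)=0$ and
$|D^2h|\le C$. The map $z=(x',x_n-h(x'))$ preserves volume and fixes $x_0$. For
$z_n>0$, set
\[
\hat\vp(z)=\vp(x),\qquad X(z)=(A',\,A_n-\g h\cdot A'),\qquad
\text{where }(A',A_n)=A(\g\vp(x)).
\]
The weak formulation of Problem \ref{P} gives $\int_{\{z_n>0\}}X\cdot\g\psi=0$ for
all smooth $\psi$ supported in the coordinate neighborhood. Extend $\hat\vp$ and
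$X'$ evenly in $z_n$, and extend $X_n$ oddly. In both cases, with $\delta=R$,
\[
\dv X=0,\qquad|\g\hat\vp|\le1+C\delta,\qquad|X-A_\delta(\g\hat\vp)|\le C\delta
\qquad\text{in }B_{2R}(x_0).
\]
We rescale this ball to $B_2$ and apply Lemma \ref{approx} with $D'=B_1$, and then
Lemma \ref{hold}. This gives a vector $p_0$ such that
\[
\fint_{B_{tR}(x_0)}|\g\hat\vp-p_0|\le
C\big(t^{\beta_0}+R^{\gamma/8}+t^{-n}R^{1/4}\big),\qquad0<t\le1 .
\]
Choose $t=R^{1/(8n)}$ and $r=tR/2$. Since $|\g\hat\vp(z)-\g\vp(x)|\le CR$, there is
$\beta\in(0,\beta_0]$, depending only on $n$ and $\beta_0$, such that
\[
\int_{\Om\cap B_r(x_0)}|\g\vp-p_0|\le Cr^{n+\beta}.
\]
Such an estimate holds for all $x_0\in\Om$ and all $r\le c$, and
$|\Om\cap B_r(x_0)|\ge cr^n$. Campanato's characterization of H\"older spaces
\cite[Section 2.3]{Gi} now yields \eqref{holder}.
\end{proof}

\section{Uniqueness of the subsonic-sonic flow}

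By Theorem \ref{main}(i), every solution of Problem \ref{P} satisfies the slip
condition pointwise, and the flux condition for all $t$. For
$\phi\in C^1(\overline\Om)$, the weak formulation gives
\begin{equation}\label{green}
\int_{\Om_{s,t}}A(\g\vp)\cdot\g\phi
=\int_{S_t}\phi\,A_n(\g\vp)-\int_{S_s}\phi\,A_n(\g\vp).
\end{equation}
Set $\bar\phi(t)=\phi(T^{-1}(0,t))$. By \eqref{H}, we have $|S_t|\sim1$, and if
$|\g\phi|\le2$, then
\begin{equation}\label{section}
|\phi-\bar\phi(t)|\le C\ \text{ on }S_t,\qquad
|\bar\phi(t)-\bar\phi(s)|\le C|t-s| .
\end{equation}

\begin{proof}[Proof of Theorem \ref{main}(ii)]
We may assume that $\tau=|m-\tilde m|\le1$. Let $\phi=\vp-\tilde\vp$ and
$X=A(\g\vp)-A(\g\tilde\vp)$. By \eqref{mono},
$X\cdot\g\phi\ge c|\g\phi|^4\ge c|X|^4$. Fix $x\in\Om$, and set
\[
G(L)=\int_{\Om_{x_n-L,\,x_n+L}}X\cdot\g\phi .
\]
Since $\int_{S_t}X_n=m-\tilde m$, it follows from \eqref{green}, \eqref{section}
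and H\"older's inequality that
\[
G(L)\le C\tau L+C\int_{S_{x_n-L}\cup S_{x_n+L}}|X|
\le C\tau L+C\min\{1,G'(L)^{1/4}\}.
\]
Let $N\ge1$. Then $G(2N)\le C(\tau N+1)$, so $G'(L)\le C(\tau+1/N)$ for some
$L\in[N,2N]$. Hence
\[
G(1)\le G(L)\le C\tau N+C(\tau+1/N)^{1/4}.
\]
We take $N=\tau^{-4/5}$, or let $N\to\infty$ if $\tau=0$, and obtain
$G(1)\le C\tau^{1/5}$. On the other hand, \eqref{holder} implies that
$G(1)\ge c|\g\phi(x)|^{4+n/\beta}$. This proves \eqref{stab} with
$\beta'=\beta/(20\beta+5n)$.
\end{proof}

\section{Existence of the flow with the critical mass flux}

\begin{proof}[Proof of Theorem \ref{main}(iii)]
Let $\vp_m$, $m<M_c$, be the flows of Theorem A, normalized to vanish at a fixed
point. By \eqref{stab}, their gradients converge uniformly on $\overline\Om$ as
$m\uparrow M_c$. The limit potential $\vp_{M_c}$ solves Problem \ref{P} with mass
flux $M_c$. By \eqref{stab} again, $Q$ is H\"older continuous on $[0,M_c]$. Its
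supremum is $1$, and $Q<1$ on $[0,M_c)$. Therefore $Q(M_c)=1$.

Finally, $g$ is a homeomorphism of $[0,1]$. Under \eqref{AA}, the speeds
$q_\pm=g^{-1}(m/|S_\pm|)$ thus converge to $g^{-1}(M_c/|S_\pm|)$ as
$m\uparrow M_c$. Since the velocities converge uniformly in the whole nozzle,
\eqref{far} passes to the limit.
\end{proof}

\section{Properties of the subsonic-sonic flow}

\subsection{Location of the sonic points}

\begin{proof}[Proof of Theorem \ref{main}(iv)]
If $\Om$ contains no sonic point, then $\vp$ is smooth by Corollary \ref{exact}.
Suppose that $x_0\in\Om$ and that $e=\g\vp(x_0)$ has length one. Let $\Sigma$ be
the component of $\Om\cap(x_0+e^\perp)$ which contains $x_0$. By Theorem
\ref{local}(i) and \eqref{holder}, $\g\vp=e$ on $\overline\Sigma$. Hence $\vp$ is
constant on $\Sigma$, and by the slip condition $\Sigma$ meets the wall
orthogonally.

By uniqueness, the solution with zero flux is constant, so $m>0$. The
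Cauchy--Schwarz inequality, \eqref{green} and \eqref{section} give
\[
cm^2(t-s)\le\int_{\Om_{s,t}}\rho|\g\vp|^2\le m\big(\bar\vp(t)-\bar\vp(s)\big)+C .
\]
Thus $\vp\to\pm\infty$ as $x_n\to\pm\infty$, and $\Sigma$ is bounded.

The hypersurface $\Sigma$ is connected and closed in $\Om$, and $\Om$ is
diffeomorphic to $\R^n$. By the Jordan--Brouwer theorem, $\Om\setminus\Sigma$ has
two components, one on each side of $\Sigma$. Let $\Om^+$ be the one into which
$e$ points. For large $L$, each end $\Om\cap\{\pm x_n\ge L\}$ lies in one of the
components. Set $\chi_\pm=1$ if it lies in $\Om^+$, and $\chi_\pm=0$ otherwise. If
$\tilde\vp$ is any solution, with mass flux $\tilde m$, the divergence theorem in
the Lipschitz set $\Om^+\cap\Om_{-L,L}$ gives
\[
\tilde m(\chi_+-\chi_-)=\int_\Sigma A(\g\tilde\vp)\cdot e .
\]
For $\tilde\vp=\vp$, the right-hand side equals $|\Sigma|$. Hence $\chi_+=1$ and
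$\chi_-=0$, so that $\Sigma$ is a flat throat and $m=|\Sigma|$. Since $|A|\le1$,
we also get $\tilde m\le|\Sigma|$ for every solution $\tilde\vp$.
\end{proof}

\subsection{A Harnack inequality}
In this subsection $\vp$ is a subsonic-sonic flow, $e=e_n$ and $v=1-\p_n\vp$. The
symbols $\g'$ and $\Delta'$ refer to $x'$. The first lemma holds in every
dimension.

\begin{lemma}\label{HP}
If $\vp$ is a subsonic-sonic flow in $B_3$, then
\[
\Big(\int_{B'_{1/2}}v^2(x',t)\,dx'\Big)^{1/2}\le
C\Big(\sup_{B'_1}v(\cdot,0)+t^2\Big)\qquad\text{for }|t|\le1 .
\]
\end{lemma}

\begin{proof}
{\bf Step 1. A conservation law.} Solutions of \eqref{reg} satisfy
$\dv(\p_nu\,A_\delta(\g u))=\p_nF_\delta(\g u)$. By Corollary \ref{exact}, this
momentum identity passes to the limit. Combining it with \eqref{pot}, we see that
the continuous field
\[
X=-(1+v)A(\g\vp)+\Big(1+\int_q^1g\Big)e_n,\qquad q=|\g\vp|,
\]
is divergence free. Its components are
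\[
X'=-(1+v)\rho\,\g'\vp,\qquad X_n=\rho v^2+\Pi(q),\qquad
\text{where }\Pi(q)=1-\rho+\int_q^1g .
\]
By \eqref{bern}, $\Pi(1)=0$ and $\Pi'(q)=\rho q(c_s^{-2}-1)\in[-C(1-q),0]$. Thus
$0\le\Pi\le C(1-q)^2$. It now follows from \eqref{v} that
\begin{equation}\label{X}
X_n\sim v^2,\qquad|X'+\g'\vp|\le Cv^{3/2}.
\end{equation}
Let $\zeta=\eta^4$, where $\eta\in C_c^\infty(B'_1)$, $0\le\eta\le1$ and $\eta=1$
on $B'_{1/2}$. Then $|\g'\zeta|\le C\zeta^{3/4}$ and
$|\Delta'\zeta|\le C\zeta^{1/2}$. For $|t|<2$, set
\[
Y(t)=\int X_n(x',t)\,\zeta\,dx',\qquad Z(t)=\int\vp(x',t)\,\Delta'\zeta\,dx' .
\]
These are $C^1$ functions, bounded by $C$, with derivatives
$\dot Y=\int X'\cdot\g'\zeta$ and $\dot Z=-\int v\,\Delta'\zeta$. By \eqref{X} and
H\"older's inequality,
\begin{equation}\label{ode}
Y\ge0,\qquad|\dot Y-Z|\le CY^{3/4},\qquad|\dot Z|\le CY^{1/2}.
\end{equation}

{\bf Step 2. The differential inequalities.} Let $K=(Y^3+Z^4)^{1/12}$. By
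\eqref{ode}, $|\frac d{dt}K^{12}|\le CK^{11}$, so $K$ is Lipschitz with constant
$C$. Set $K_0=K(0)$. We claim that $Y(0)\ge\tau K_0^4$ for a small constant
$\tau$.

Otherwise $K_0>0$ and $|Z(0)|\ge K_0^3/2$. Since \eqref{ode} is invariant under
$(t,Z)\mapsto(-t,-Z)$, we may assume that $Z(0)<0$. There is $c_1>0$, independent
of $\tau$, such that $c_1K_0<2$ and
\[
K\le2K_0,\qquad Z\le-K_0^3/4\qquad\text{on }[0,c_1K_0].
\]
At the points of this interval where $Y\le\tau K_0^4$, we have
$\dot Y\le-K_0^3/4+C\tau^{3/4}K_0^3\le-K_0^3/8$. Hence $Y$ stays below
$\tau K_0^4$ on the interval, and $Y(c_1K_0)\le(\tau-c_1/8)K_0^4$. This is
negative for small $\tau$, and the claim is proved.

Therefore $Y(t)^{1/4}\le K_0+C|t|\le C(Y(0)^{1/4}+|t|)$. The lemma follows from
\eqref{X}.
\end{proof}

The restriction on the dimension enters only through the next lemma.

\begin{lemma}\label{sup}
Let $n\le4$ and $0<\mu\le1$. If $\vp$ is a subsonic-sonic flow in $B_3$ and
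$v(\cdot,0)\le\Lambda\mu$ on $B'_1$, then $v\le C\mu$ in $E^\mu_{1/4}(0)$.
\end{lemma}

\begin{proof}
Set $V(y)=v(y',\sqrt\mu\,y_n)/\mu$. By Lemma \ref{HP},
\begin{equation}\label{slice}
\int_{B'_{1/2}}V^2(y',y_n)\,dy'\le C\qquad\text{for }|y_n|\le1 .
\end{equation}
Let $\bar y$ maximize $(\frac12-|y|)^6V(y)$ on $\overline B_{1/2}$. Put
$d=\frac12-|\bar y|$, $\bar V=V(\bar y)$ and
$\bar x=(\bar y',\sqrt\mu\,\bar y_n)$. It suffices to prove that $d^6\bar V\le C$,
so we may assume that $d>0$ and $\bar V\ge1$. Set
\[
\eps=\frac{v(\bar x)}2=\frac{\mu\bar V}2\le1,\qquad s=\frac d{2\sqrt{\bar V}} .
\]
Then $E_s^\eps(\bar x)\subset E^\mu_{d/2}(\bar x)$, and by the choice of $\bar y$
we have $v\le128\eps$ there. Corollary \ref{exact}(a) with $\theta=1$ gives
$v\ge\eps$ in $E^\eps_{r_1s}(\bar x)$. Using \eqref{slice} with $y_n=\bar y_n$, we
obtain $\bar V^2s^{n-1}\le C$. Since $s\le1$ and $n-1\le3$, it follows that
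$\bar V^{1/2}d^3=8\bar V^2s^3\le C$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{local}(ii)]
{\bf Step 1.} Let $\vp$ be a subsonic-sonic flow in $B_{15}$. We claim that
\begin{equation}\label{plane}
\sup_{B'_1}v(\cdot,0)\le Cv(0).
\end{equation}
Define $k>0$ by $2^{-k}=\sigma$. Let $\bar x=(\bar x',0)$ maximize
$(2-|x'|)^kv(x',0)$ on $\overline{B'_2}$. We may assume that the maximum is
positive. Set $d=2-|\bar x'|$ and $\eps=v(\bar x)/3$. Then
$v(x',0)\le3\cdot2^k\eps$ for $|x'-\bar x'|\le d/2$. By Lemma \ref{sup}, after
rescaling, $v\le C\eps$ in $E^\eps_{d/8}(\bar x)$. By Corollary \ref{exact}(a),
$v\ge2\eps$ in $E^\eps_r(\bar x)$ with $r=cd$. Choose $N$ so that $3<2^Nr\le6$.
Corollary \ref{exact}(b) gives
\[
v(0)\ge\tfrac12\,2^{-Nk}\eps\ge c\,d^kv(\bar x)\ge c\sup_{B'_1}v(\cdot,0).
\]

{\bf Step 2.} Let $|x|\le\frac18$ and $\mu=\min\{1,v(0)+64x_n^2\}$. If $\mu>0$,
then $x\in E^\mu_{1/4}(0)$. By \eqref{plane} and the bound $v\le2$, Lemma \ref{sup}
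applies, and
\[
v(x)\le C\big(v(0)+x_n^2\big).
\]
If $\mu=0$, this inequality is contained in \eqref{plane}. After rescaling, we
have proved \eqref{harnack} for $|x-z|\le R/120$. For general $x,z\in B_R(x_0)$, we
divide the segment from $z$ to $x$ into $240$ equal parts and iterate.
\end{proof}

\subsection{Optimal interior regularity}

\begin{proof}[Proof of Theorem \ref{local}(iii) and Theorem \ref{main}(v)]
By scaling, it suffices to consider a flow in $B_4$ and to prove the estimates in
$B_1$.

{\bf Step 1. Subsonic points.} Let $x_0\in B_1$ and $\g\vp(x_0)=(1-\eps)e$, with
$|e|=1$ and $0<\eps\le1$. By \eqref{harnack}, $v\le C\eps$ in $E_1^\eps(x_0)$. In
the coordinates $y$ of this ellipsoid, $W(0)=2-\eps\ge1$. By Corollary
\ref{exact}(a), we have $|\xi|\le C$ and $W\ge\frac12$ in a ball $B_c$. In this
ball the flow is smooth, and \eqref{xi} and \eqref{b} hold with $a=DA$.

Write $\rho(s)+2s\rho'(s)=(1-s)k(s)$, where $k$ is smooth on $[0,1]$. For $i,j<n$,
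\[
b_{ij}=\rho\,\delta_{ij}+2\eps\rho'\xi_i\xi_j,\qquad
b_{in}=2\rho'\xi_i(1-\eps\xi_n),\qquad b_{nn}=kW-2\rho'|\xi'|^2,
\]
where $\rho,\rho',k$ are evaluated at $1-\eps W$. Thus $b$ is a smooth function of
$\xi$, with bounds independent of $\eps$. The De Giorgi--Nash estimate and the
Schauder estimates give $|\g_y\xi(0)|+|D_y^2\xi(0)|\le C$.

Recall that $\p_i\vp=\sqrt\eps\,\xi_i$ and $\p_{x_i}=\p_{y_i}$ for $i<n$, while
$\p_n\vp=1-\eps\xi_n$ and $\p_{x_n}=\eps^{-1/2}\p_{y_n}$. We compute each
derivative of $\vp$ which involves $x_n$ from $\xi_n$, and the other derivatives
from $\xi'$. This shows that
\begin{equation}\label{sub}
|D^2\vp|\le C\sqrt{1-|\g\vp|},\qquad|D^3\vp|\le C\qquad
\text{in }B_1\cap\{|\g\vp|<1\}.
\end{equation}

{\bf Step 2. Sonic points.} Let $x_*\in B_1$ be a sonic point, $e=\g\vp(x_*)$ and
$t=e\cdot(x-x_*)$. By \eqref{harnack} and \eqref{v},
\begin{equation}\label{sonic}
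1-|\g\vp(x)|\le v(x)\le Ct^2,\qquad|\g\vp(x)-e|\le C|t|\qquad\text{in }B_2 .
\end{equation}
It follows that $\g\vp$ is Lipschitz in $B_1$ with constant $C$. Indeed, on a
segment without sonic points we use \eqref{sub}. On a segment with a sonic point,
we compare both endpoints with this point by \eqref{sonic}.

By \eqref{sonic}, the function $w=\vp-\vp(x_*)-t$ satisfies $|w|\le C|t|^3$ near
$x_*$. Since $\g w$ is Lipschitz,
\[
|\g w(x)|\le2h^{-1}\sup_{B_h(x)}|w|+Ch
\]
for small $h>0$. The choice $h=|x-x_*|^{3/2}$ gives
$|\g\vp(x)-e|\le C|x-x_*|^{3/2}$. Hence $D^2\vp(x_*)$ exists and vanishes. The
first estimate in \eqref{sub} therefore holds in all of $B_1$, and \eqref{sonic}
gives $|D^2\vp(x)|\le C|x-x_*|$. The same argument with segments now shows that
$D^2\vp$ is Lipschitz in $B_1$ with constant $C$.
\end{proof}

Flows which become uniform across a straight sonic line are classical \cite{Ov}.
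We include a short construction, which shows that the regularity just obtained is
optimal.

\begin{proposition}\label{example}
Let $P$ be real analytic, as for a polytropic gas. For each $n\ge2$, there is a
subsonic-sonic flow in a ball of $\R^n$ whose potential is not of class $C^3$.
\end{proposition}

\begin{proof}
We look for a solution of the form $\vp=x_n-x_n^3U(x_1,x_n)$. Equation \eqref{pot}
reads
\[
(c_s^2-\vp_1^2)\vp_{11}-2\vp_1\vp_n\vp_{1n}+(c_s^2-\vp_n^2)\vp_{nn}=0,
\]
where the subscripts of $\vp$ denote derivatives. As analytic expressions in
$x_n$, $U$ and the derivatives of $U$, the quantities $\vp_1$, $c_s^2-\vp_n^2$ and
$\vp_{nn}$ are divisible by $x_n^3$, $x_n^2$ and $x_n$, respectively. Also
$\vp_{11}=-x_n^3U_{11}$, and $c_s^2-\vp_1^2=1$ when $x_n=0$. After division by
$x_n^3$, the equation becomes
\[
U_{11}=\mathcal F(x_n,U,U_1,U_n,U_{1n},U_{nn}),
\]
with $\mathcal F$ analytic. The Cauchy--Kovalevskaya theorem gives a solution near
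the origin with $U=1$ and $U_1=0$ on $\{x_1=0\}$. Then
$|\g\vp|^2=1-6x_n^2U+O(|x_n|^3)\le1$ in a small ball. The function
$x_n-(x_n)_+^3U$ is of class $C^2$ and solves \eqref{pot} on both sides of
$\{x_n=0\}$. It is therefore a subsonic-sonic flow, and its third derivative in
$x_n$ jumps across this hyperplane.
\end{proof}

\end{document}
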